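\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\alt}{\mathrm{alt}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Non-normal matrices, Segre varieties, and the homotopy type of the set of entangled states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
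Illmer, Netzer and Wolf asked for the shape of the set of entangled states of a finite-dimensional quantum system. They answered the question for two qubits, where this set is homotopy equivalent to $\RR P^3$. In this paper we answer it for a qubit coupled to a system of any dimension $n$: the entangled states are homotopy equivalent to the non-normal $n\times n$ matrices. They form a rational homology sphere of dimension $2n(n-1)-1$, with torsion exactly at the primes $p\le n$. For a qubit and a qutrit we compute all the integral homology groups.

We then consider any number of parties of any dimensions. We find a non-zero rational homology class in degree $Nc-1$, where $N$ is the dimension of the Hilbert space and $c$ is the codimension of the Segre variety. For two qutrits and for three qubits we prove that there are no other classes. In these cases the entangled states form rational homology spheres of dimensions $35$ and $31$.
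\end{abstract}

\tableofcontents

\section{Introduction}
In~\cite{INW}, Illmer, Netzer and Wolf began the study of the set of entangled states as a topological space. Let
\[
V=\CC^{n_1}\otimes\cdots\otimes\CC^{n_t},\qquad t\ge2,\quad n_i\ge 2,\qquad N=\dim V.
\]
A \emph{state} is a positive semidefinite operator of trace one on $V$. It is \emph{separable} if it is a convex combination of projections onto product vectors, and \emph{entangled} otherwise. We write $E_{n_1,\ldots,n_t}$ for the space of entangled states. The product vectors form the Segre variety $X\subset\PP(V)$, whose complex codimension is
\[
c=N-1-\sum_i(n_i-1).
\]

The question raised in~\cite{INW} is to determine the shape of $E_{m,n}$. That paper shows that $E_{2,2}\simeq\RR P^3$. In the other cases it shows that $E_{m,n}$ is $(2c-2)$-connected, has no homology in degrees $\ge N^2-3$, and has Euler characteristic zero. Thus some reduced homology group is non-zero. To our knowledge, no such group has been identified for any system other than two qubits.

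Our first result gives the homotopy type when one of two parties is a qubit. Let $\cN_n\subset M_n(\CC)$ be the set of normal matrices. For $A\in M_n(\CC)$ consider the operator
\[
\rho_A=\begin{pmatrix}I&A^*\\ A&AA^*\end{pmatrix}
\quad\text{on}\quad \CC^2\otimes\CC^n=\CC^n\oplus\CC^n.
\]
Kraus, Cirac, Karnas and Lewenstein~\cite{KCKL} observed that $\rho_A$ is separable precisely when $A$ is normal. These operators turn out to carry the entire homotopy type.

\begin{thm}[Theorem~\ref{thm: qubit}]\label{thm: intro qubit}
For every $n\ge2$, the map $A\mapsto\rho_A/\tr\rho_A$ is a homotopy equivalence
\[
M_n(\CC)\smallsetminus\cN_n\xrightarrow{\ \simeq\ }E_{2,n}.
\]
The inclusion into $E_{2,n}$ of the states with non-positive partial transpose is also a homotopy equivalence.
\end{thm}

A normal matrix is the same thing as a commuting pair of Hermitian matrices. Adem, G\'omez and Gritschacher~\cite{AGG} proved that the one-point compactification $\cN_n^+$ of this commuting variety is a $\ZZ[1/n!]$-homology sphere of dimension $2n$. We refine their result integrally. The equivariant cohomology of $\cN_n^+$ is the cofixed space of the symmetric group acting on a polynomial ring, a module studied by Pevzner~\cite{Pev}. Its syzygies form the second page of a spectral sequence that converges to the homology of $E_{2,n}$ (Proposition~\ref{prop: tor}). This has the following consequences.

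\begin{thm}[Theorem~\ref{thm: homology} and Proposition~\ref{prop: qutrit}]
The reduced integral homology of $E_{2,n}$ begins with $\ZZ/2$ in degree $n^2-n-1$ and ends with $\ZZ$ in degree $2n(n-1)-1$. The groups in between are finite, and $p$-torsion occurs if and only if $p\le n$. For a qubit and a qutrit, the non-zero groups are
\[
\begin{array}{c|ccccc}
i&5&6&7&9&11\\ \hline
\widetilde H_i(E_{2,3};\ZZ)&\ZZ/2&\ZZ/3&\ZZ/3&\ZZ/3&\ZZ
\end{array}
\]
\end{thm}

\subsubsection*{Larger systems}
For $E_{2,n}$ we have $2n(n-1)-1=Nc-1$. The rational class in this degree is present in every system.

\begin{thm}[Theorem~\ref{thm: class}]\label{thm: intro class}
For all $n_1,\ldots,n_t$,
\[
H_{Nc-1}(E_{n_1,\ldots,n_t};\QQ)\ne0.
\]
In particular, $E_{m,n}$ has non-zero rational homology in degree $mn(m-1)(n-1)-1$.
\end{thm}

For two qubits, the entangled states are homotopy equivalent to the pure entangled states~\cite{INW}. By Theorem~\ref{thm: intro class} this happens in no other system, since the pure entangled states form a manifold of dimension $2N-2$.

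We also determine the rational homology in the smallest bipartite and tripartite cases not covered by Theorem~\ref{thm: intro qubit}.

\begin{thm}[Theorem~\ref{thm: spheres}]\label{thm: intro spheres}
The space $E_{3,3}$ has the rational homotopy type of $S^{35}$. The space $E_{2,2,2}$ has the rational homology of $S^{31}$.
\end{thm}

The proofs of Theorems~\ref{thm: intro class} and~\ref{thm: intro spheres} start from the Alexander duality used in~\cite{INW}. A real analogue of it appears in~\cite{IN}. We replace the dual space by a simplicial complex projective variety, which puts a mixed Hodge structure on its cohomology. The weights then control the differentials of a spectral sequence. The resolution, and the use of alternating cohomology, follow Vassiliev's method for discriminants~\cite{Vas}; see~\cite{Ban} for a simplicial formulation.

\begin{rem}
We do not determine the full homology of the remaining systems, the smallest bipartite one being $\CC^3\otimes\CC^4$. In particular, we do not claim that they give rational spheres. Remark~\ref{rem: elliptic} shows where our argument stops.
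\end{rem}

\subsubsection*{Outline of the sections}
In Section~\ref{sec: qubit} we retract $E_{2,n}$ onto the non-normal matrices. In Section~\ref{sec: filtration} we filter $\cN_n$ and identify the resulting spectral sequence, and in Section~\ref{sec: calculations} we use it to calculate homology groups.

The other sections are independent of these. In Section~\ref{sec: tuples} we express the homology of the entangled states in terms of tuples of product vectors. In Section~\ref{sec: class} we construct the class of degree $Nc-1$. In Section~\ref{sec: spheres} we give a criterion for it to be the only class, and check the criterion for two qutrits and three qubits.

\section{A qubit and a qudit}\label{sec: qubit}
In this section we prove Theorem~\ref{thm: intro qubit}. It is convenient to drop the condition on the trace. Let $\cP$ be the cone of positive semidefinite operators on $\CC^2\otimes\CC^n$, and let $\cS$ be the cone generated by the separable states. The \emph{partial transpose} is the map
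\[
\begin{pmatrix}P&Q^*\\ Q&P'\end{pmatrix}\longmapsto
\begin{pmatrix}P&Q\\ Q^*&P'\end{pmatrix}.
\]
Let $\cT\subset\cP$ consist of the operators whose partial transpose lies in $\cP$. Then $\cS\subset\cT$ are closed convex cones. Both are preserved by $\rho\mapsto(1\otimes g)\rho(1\otimes g)^*$ for $g\in GL_n(\CC)$.

For $P>0$, $A\in M_n(\CC)$ and $G\ge0$, put
\[
\rho(P,A,G)=(1\otimes P^{1/2})\,\rho_A\,(1\otimes P^{1/2})+\begin{pmatrix}0&0\\0&G\end{pmatrix}.
\]
This is a homeomorphism onto the set of elements of $\cP$ whose upper left block is invertible. The inverse is given by $A=P^{-1/2}QP^{-1/2}$ and the Schur complement $G=P'-QP^{-1}Q^*$.

We include the short proof of the following lemma from~\cite{KCKL}.

\begin{lem}\label{lem: normal}
If $A$ is normal then $\rho(P,A,0)\in\cS$. If $\rho(P,A,0)\in\cT$ then $A$ is normal.
\end{lem}
\begin{proof}
We may take $P=I$. If $A$ has an orthonormal eigenbasis $v_i$ with eigenvalues $\lambda_i$, then $\rho_A=\sum w_iw_i^*$ with $w_i=(1,\lambda_i)\otimes v_i$. For the second statement, the Schur complement of $I$ in the partial transpose of $\rho_A$ is $AA^*-A^*A$. This matrix has trace zero, so it is positive semidefinite only if it vanishes.
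\end{proof}

\begin{thm}\label{thm: qubit}
Let $K$ be a closed convex cone with $\cS\subset K\subset\cT$. Then $A\mapsto\rho_A$ is a homotopy equivalence $M_n(\CC)\smallsetminus\cN_n\to\cP\smallsetminus K$.
\end{thm}
\begin{proof}
Put $U=\cP\smallsetminus K$, and let $U'\subset U$ be the subset where the upper left block is invertible. Let $\epsilon(\rho)$ be half the distance from $\rho$ to $K$ in the operator norm. The homotopy $\rho\mapsto\rho+\tau\epsilon(\rho)I$, $0\le\tau\le1$, preserves both $U$ and $U'$, and at time $1$ it carries $U$ into $U'$. Hence $U'\hookrightarrow U$ is a homotopy equivalence.

Now let $\rho(P,A,G)\in U'$ and $0\le\tau\le1$. The difference
\[
\rho(P,A,G)-\rho(P,A,\tau G)=\begin{pmatrix}0&0\\0&1\end{pmatrix}\otimes(1-\tau)G
\]
lies in $\cS$. Since $K$ is closed under addition, $\rho(P,A,\tau G)\notin K$. So shrinking $G$ is a deformation retraction of $U'$ onto its subspace $G=0$. By Lemma~\ref{lem: normal}, this subspace is $\{P>0\}\times(M_n(\CC)\smallsetminus\cN_n)$. Finally, contract the first factor to $I$.
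\end{proof}

Dividing by the trace is a homotopy equivalence from $\cP\smallsetminus K$ to its subspace of states. The cases $K=\cS$ and $K=\cT$ therefore give Theorem~\ref{thm: intro qubit}.

\section{The eigenvalue filtration of the normal matrices}\label{sec: filtration}
In this section we construct a spectral sequence for the cohomology of $\cN_n^+$. Here and in the next section the coefficients are $\ZZ$. By Theorem~\ref{thm: qubit} and Alexander duality,
\begin{equation}\label{eq: dual normal}
\widetilde H_i(E_{2,n})\cong\widetilde H^{2n^2-1-i}(\cN_n^+).
\end{equation}

We begin with the algebra. Let $R=\ZZ[x_1,\ldots,x_n]$, graded by polynomial degree. Let $B=R^{\Sigma_n}=\ZZ[e_1,\ldots,e_n]$ be the ring of symmetric polynomials.

\begin{define}
The \emph{cofixed space} is the graded $B$-module
\[
C=R/\langle f-wf\mid f\in R,\ w\in\Sigma_n\rangle,
\]
where the brackets denote the additive span. As an abelian group, $C$ is free on the $\Sigma_n$-orbits of monomials.
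\end{define}

A composition $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ of $n$ divides $\{1,\ldots,n\}$ into consecutive blocks. It is determined by its set of cuts $J_\alpha\subset\{1,\ldots,n-1\}$, so the compositions form a cube under refinement. Let $\Sigma_\alpha$ be the Young subgroup, and let $R_\alpha\subset R$ consist of the polynomials that are antisymmetric under $\Sigma_\alpha$. Thus $R_\alpha=\delta_\alpha R^{\Sigma_\alpha}$, where $\delta_\alpha$ is the product of the $x_a-x_b$ with $a<b$ in the same block. If $\alpha$ refines $\beta$ then $R_\beta\subset R_\alpha$. The total complex of this cube of inclusions is
\begin{equation}\label{eq: cube}
0\to K^1\to\cdots\to K^n=R,\qquad K^\ell=\bigoplus_{\alpha\text{ of length }\ell}R_\alpha.
\end{equation}

\begin{lem}\label{lem: koszul}
The complex~\eqref{eq: cube} is a free resolution of the $B$-module $C$.
\end{lem}
\begin{proof}
Each $R^{\Sigma_\alpha}$ is free over $B$. Write $R=L^{\otimes n}$ with $L=\ZZ[x]$. Antisymmetrization identifies $R_\alpha$ with $\Lambda^{\alpha_1}L\otimes\cdots\otimes\Lambda^{\alpha_\ell}L$, and the inclusions with comultiplication maps. So~\eqref{eq: cube} is the weight $n$ part of the cobar construction on the exterior coalgebra $\Lambda L$.

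Exterior algebras are Koszul over every field~\cite{Pri}, so after tensoring with any field the complex has cohomology only at $K^n$. In each polynomial degree it consists of finitely generated free abelian groups. Hence the same holds over $\ZZ$. The polynomials antisymmetric under an adjacent transposition $w$ form the subgroup $(1-w)R$, so the last cokernel is $C$.
\end{proof}

The group $U(n)$ acts on $\cN_n$ by conjugation. We identify $H^*(BU(n))$ with $B$, doubling the degrees.

\begin{prop}\label{prop: tor}
\begin{enumerate}
\item There is an isomorphism of $B$-modules $\widetilde H^*_{U(n)}(\cN_n^+)\cong C$, in which polynomial degree $k$ corresponds to cohomological degree $2n+2k$.
\item There is a spectral sequence with first page $K^\bullet\otimes_B\ZZ$ and second page
\[
\Tor^B_j(C,\ZZ)_k\ \Longrightarrow\ \widetilde H^{2n+2k-j}(\cN_n^+)\cong\widetilde H_{2n(n-1)-1-2k+j}(E_{2,n}).
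\]
The differential $d_r$ lowers $j$ by $r$. The first page vanishes unless $0\le j\le k\le\binom n2$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\cE_\alpha$ be the space of pairs consisting of an ordered orthogonal decomposition of $\CC^n$ of type $\alpha$ and a Hermitian matrix that preserves each summand. It is a vector bundle over $U(n)/U(\alpha)$, where $U(\alpha)=\prod U(\alpha_i)$. If $\alpha$ refines $\beta$, merging summands gives a proper map $\cE_\alpha\to\cE_\beta$.

Write a normal matrix as $A_1+iA_2$, with $A_1$ and $A_2$ Hermitian and commuting. Record the least eigenvalue of $A_1$, the $n-1$ gaps between its consecutive eigenvalues, and its eigenspaces in increasing order. In these coordinates we obtain proper equivariant maps
\[
\RR\times[0,\infty)^{J_\alpha}\times\cE_\alpha\longrightarrow\cN_n.
\]
Where all the gaps in $J_\alpha$ are positive, this map is a homeomorphism onto the stratum on which $A_1$ has multiplicities $\alpha$. On the face where one gap is zero, it factors through the corresponding map $\cE_\alpha\to\cE_\beta$.

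Filter $\cN_n^+$ by the number $\ell$ of distinct eigenvalues of $A_1$. By the preceding paragraph, the subquotients are $\bigvee_\alpha S^\ell\wedge\cE_\alpha^+$, with $\alpha$ of length $\ell$. Moreover, the first differential of the spectral sequence is the signed sum of the pullbacks along the edges $\cE_\alpha^+\to\cE_\beta^+$ of the cube. This applies to both ordinary and Borel cohomology.

By the Thom isomorphism, $\widetilde H^*_{U(n)}(\cE_\alpha^+)$ is free of rank one over $R^{\Sigma_\alpha}$. For $\alpha=(1,\ldots,1)$ it is $Ru$, with $u$ of degree $n$. Pulling back to this finest composition means restricting to the maximal torus and to the diagonal matrices. The Thom class of $\cE_\alpha$ goes to $u$ times the Euler class of the off-diagonal part, which is $\delta_\alpha$ for a suitable orientation. So the pullbacks identify the cube $\widetilde H^*_{U(n)}(\cE_\alpha^+)$ with the cube $R_\alpha u$.

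The equivariant first page is therefore~\eqref{eq: cube}. An element of polynomial degree $k$ in $K^\ell$ has total degree $\ell+n+2k$. Lemma~\ref{lem: koszul} now gives (1).

Since $H^*(U(n)/U(\alpha))=R^{\Sigma_\alpha}\otimes_B\ZZ$, the non-equivariant first page is $K^\bullet\otimes_B\ZZ$. Setting $j=n-\ell$ and using~\eqref{eq: dual normal} gives the spectral sequence in (2). The summand indexed by $\alpha$ lies in degrees $\sum\binom{\alpha_i}2\le k\le\binom n2$, and it has $j=\sum(\alpha_i-1)$. This proves the vanishing statement.
\end{proof}

\section{Some homology groups of $E_{2,n}$}\label{sec: calculations}
In this section we draw conclusions from Proposition~\ref{prop: tor}. We do not know whether its spectral sequence always collapses at the second page, and we will not need this.

\begin{thm}\label{thm: homology}
Let $n\ge2$.
\begin{enumerate}
\item $\widetilde H_i(E_{2,n})=0$ unless $n^2-n-1\le i\le 2n(n-1)-1$.
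\item The group in the highest of these degrees is $\ZZ$, and the group in the lowest is $\ZZ/2$.
\item All the groups but the highest are finite. There is $p$-torsion if and only if $p\le n$.
\end{enumerate}
\end{thm}
\begin{proof}
On the first page we have $0\le 2k-j\le n(n-1)$, which gives (1).

The only term with $2k-j=0$ is the group $\ZZ$ at $j=k=0$. It neither supports nor receives a differential. The only term with $2k-j=n(n-1)$ is the top cohomology group $\ZZ$ of the complete flag manifold, at $j=0$. It can be hit only from $(j,k)=(1,\binom n2)$. That term is a sum of copies of $\ZZ$, one for each composition with a single block of size two. Each copy maps by pullback along a $\CC P^1$-bundle, followed by multiplication by the Euler class $x_a-x_{a+1}$ of the tangent bundle along the fibres. This map is multiplication by $\pm2$, which proves (2).

All the groups are finitely generated. After inverting $n!$, averaging identifies $C$ with $B$, so the second page reduces to the term $j=k=0$. Hence the other groups are finite and have no $p$-torsion for $p>n$. This is the statement proved for $\cN_n^+$ in~\cite{AGG}.

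Finally, suppose that there is no $p$-torsion. Then $\cN_n^+$ has the $\ZZ_{(p)}$-cohomology of $S^{2n}$. By the Serre spectral sequence and Proposition~\ref{prop: tor}(1), the class of $1$ generates $C_{(p)}$ over $B_{(p)}$. But in the image of any symmetric polynomial in $C$, the orbit of $x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ has coefficient divisible by $n!$. Therefore $p>n$.
\end{proof}

\begin{prop}\label{prop: qutrit}
The group $\widetilde H_i(E_{2,3})$ is $\ZZ/2$ for $i=5$, is $\ZZ/3$ for $i=6,7,9$, is $\ZZ$ for $i=11$, and is zero otherwise.
\end{prop}
\begin{proof}
It suffices to localize at $p=2$ and $p=3$. By~\cite[Theorem 1.1]{Pev}, the transfer $f\mapsto\sum_w wf$ identifies $C_{(p)}$ with the ideal
\[
\mathfrak a=(2,\ e_1e_2-e_3)\quad\text{for }p=2,\qquad
\mathfrak a=(3,\ e_1,\ e_2)\quad\text{for }p=3
\]
of $B_{(p)}$. Both are generated by regular sequences. The Koszul complex shows that $\Tor^B_*(B_{(p)}/\mathfrak a,\ZZ)$ is an exterior algebra over $\ZZ/p$ on classes in $\Tor_1$. There is one generator of degree $3$ if $p=2$, and there are two generators of degrees $1$ and $2$ if $p=3$.

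For $k>0$ we have $\Tor^B_j(\mathfrak a,\ZZ)_k\cong\Tor^B_{j+1}(B_{(p)}/\mathfrak a,\ZZ)_k$. So, apart from the $\ZZ$ at the origin, the second page consists of $\ZZ/2$ at $(j,k)=(0,3)$ and of $\ZZ/3$ at $(0,1)$, $(0,2)$ and $(1,3)$. Since $j\le1$, there are no further differentials. The corresponding degrees $11-2k+j$ are $5,9,7,6$. They are distinct, so there are no extension problems.
\end{proof}

\section{Connection with non-spanning tuples}\label{sec: tuples}
In this section we turn to arbitrary systems, and describe the homology of the entangled states in terms of projective varieties. From now on the coefficients are $\QQ$, and varieties may be reducible.

It costs nothing to work more generally. Let $V$ be a Hilbert space of dimension $N$. Let $X\subset\PP(V)$ be a smooth connected projective variety that spans $V$, of dimension $d\ge1$ and codimension $c=N-1-d\ge1$. Let $D$ be the set of states on $V$, and let $S\subset D$ be the convex hull of the projections onto the lines of $X$. Put $E(X)=D\smallsetminus S$.

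Suppose $M_\bullet$ is a contravariant functor from non-empty finite sets to spaces, and write $M_k$ for its value on $\{1,\ldots,k\}$. It has an underlying simplicial space, with $M_{p+1}$ in degree $p$, whose cohomology we denote by $H^*(M_\bullet)$. We use the following results of Deligne~\cite[\S\S5.3, 8.2, 8.3]{Del}.
\begin{enumerate}
\item[(D1)] Let $M_1\to M_0$ be a continuous surjection of compact triangulable spaces, with triangulable fibre powers $M_k$. Then $H^*(M_0)\cong H^*(M_\bullet)$.
\item[(D2)] If $M_\bullet$ takes values in projective varieties, then $E_1^{p,q}=H^q(M_{p+1})\Rightarrow H^{p+q}(M_\bullet)$ is a natural spectral sequence of mixed Hodge structures. The term $E_1^{p,q}$ has weights at most $q$.
\item[(D3)] Let $Z$ be a closed subvariety of a smooth projective variety $M$. Let $\widetilde Z\to Z$ be a surjective morphism with $\widetilde Z$ smooth and projective. A class in $H^*(M)$ that vanishes on $\widetilde Z$ vanishes on $Z$.
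\end{enumerate}
The superscript $\alt$ will denote the part of a representation on which the symmetric group acts by the sign character.

\begin{lem}\label{lem: alt}
In {\rm(D2)}, the second page is the cohomology of the subcomplex $H^q(M_{p+1})^{\alt}$ of the first page.
\end{lem}
\begin{proof}
As a functor of the non-empty finite set $I$, the complex of ordered chains $\QQ[I^{p+1}]$ is a resolution of the constant functor $\QQ$ by representable functors. Antisymmetrization is an idempotent natural chain map that lifts the identity of $\QQ$, so it is naturally homotopic to the identity. Now take natural transformations to $I\mapsto H^q(M_I)$.
\end{proof}

\begin{define}
Let $\Delta_k\subset X^k$ be the closed subvariety of $k$-tuples that do not span $V$.
\end{define}

\begin{prop}\label{prop: duality}
There are isomorphisms $\widetilde H_i(E(X))\cong\widetilde H^{N^2-3-i}(\Delta_\bullet)$.
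\end{prop}
\begin{proof}
The first step is as in~\cite[Section 4]{INW}. Since $X$ spans, $S$ contains an interior point of $D$. Radial projection from this point deformation retracts $E(X)$ onto $\partial D\smallsetminus Y$, where $Y=S\cap\partial D$. The set $Y$ is a non-empty proper compact semialgebraic subset of the sphere $\partial D\cong S^{N^2-2}$. So $\widetilde H_i(E(X))\cong\widetilde H^{N^2-3-i}(Y)$.

Let $Y'\subset D$ consist of the states whose kernel contains a line of $X$. The compact set
\[
\{(\rho,\sigma)\in S\times D\mid\tr(\rho\sigma)=0\}
\]
maps onto $Y$ and onto $Y'$, in both cases with convex fibres. By the Vietoris--Begle theorem, $H^*(Y)\cong H^*(Y')$.

Finally, put
\[
Z_k=\{(\sigma,x_1,\ldots,x_k)\in D\times X^k\mid x_1,\ldots,x_k\subset\ker\sigma\}.
\]
These compact semialgebraic sets are the fibre powers of the surjection $Z_1\to Y'$, so $H^*(Y')\cong H^*(Z_\bullet)$ by (D1). The projection $Z_k\to\Delta_k$ is onto with convex fibres. Hence $H^*(Z_\bullet)\cong H^*(\Delta_\bullet)$.
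\end{proof}

\section{The class of degree $Nc-1$}\label{sec: class}
In this section we compute the columns $p\le N-2$ of the spectral sequence (D2) for $\Delta_\bullet$. We need one assumption on $X$.

\begin{define}
We say that $X$ has a \emph{fixed basis} if some algebraic torus $T$ acts linearly on $V$ and preserves $X$, in such a way that $X^T$ consists of $N$ linearly independent points.
\end{define}

Every Segre variety has a fixed basis: take the product of the diagonal tori of the factors. Suppose that $X$ has a fixed basis, and put $\cA=H^*(X)$. By the Bia\l ynicki-Birula decomposition, $\cA$ has dimension $N$ and lies in even degrees. In particular, $H_T^*(X)\to\cA$ is onto. We identify $\Lambda^k\cA$ with $H^*(X^k)^{\alt}$ by
\[
a_1\wedge\cdots\wedge a_k\longmapsto\det(\pi_j^*a_i),
\]
where $\pi_1,\ldots,\pi_k$ are the projections.

\begin{lem}\label{lem: vanish}
The restriction map $\Lambda^N\cA\to H^*(\Delta_N)$ is zero.
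\end{lem}
\begin{proof}
Lift a homogeneous basis of $\cA$ to classes $\tilde a_i\in H_T^*(X)$, and put $\omega=\det(\pi_j^*\tilde a_i)\in H_T^*(X^N)$. A fixed point of $\Delta_N$ is a non-spanning $N$-tuple of elements of a basis, so two of its entries coincide. At such a point two columns of the determinant agree, and $\omega$ restricts to zero.

Choose a $T$-equivariant projective resolution of singularities $\widetilde\Delta\to\Delta_N$. Each component of $\widetilde\Delta^T$ maps to a single fixed point of $\Delta_N$, so $\omega$ vanishes on $\widetilde\Delta^T$. Smooth projective $T$-varieties are equivariantly formal, so $H_T^*(\widetilde\Delta)\to H_T^*(\widetilde\Delta^T)$ is injective. Thus $\omega$ vanishes on $\widetilde\Delta$. Now forget the action and apply (D3).
\end{proof}

\begin{prop}\label{prop: columns}
Suppose $X$ has a fixed basis. In the spectral sequence for $\Delta_\bullet$, the only non-zero terms $E_\infty^{p,q}$ with $p\le N-2$ are
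\[
E_\infty^{0,0}=\QQ\qquad\text{and}\qquad E_\infty^{N-2,\,Nd}=\QQ.
\]
\end{prop}
\begin{proof}
For $k<N$ we have $\Delta_k=X^k$. So the complex of Lemma~\ref{lem: alt} begins with
\[
\cA\to\Lambda^2\cA\to\cdots\to\Lambda^{N-1}\cA\to H^*(\Delta_N)^{\alt}.
\]
By Laplace expansion, each map is exterior multiplication by $1\in\cA$, followed in the last case by restriction. The last map is zero by Lemma~\ref{lem: vanish}. It follows that the second page is $\QQ\cdot1$ in column $0$, is zero in the columns $0<p<N-2$, and is the line $\Lambda^{N-1}(\cA/\QQ\cdot1)$ in column $N-2$. The degree $q$ of this line is the sum of the degrees of a homogeneous basis of $\cA$. By Poincar\'e duality this sum is $Nd$.

No higher differential can hit the line, because the columns to its left vanish for $q>0$. The line is pure of weight $Nd$, being a subquotient of $H^{Nd}(X^{N-1})$. For $r\ge2$, the target of $d_r$ has weights at most $Nd-r+1<Nd$. So the line supports no differential either.
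\end{proof}

\begin{thm}\label{thm: class}
If $X$ has a fixed basis, then $H_{Nc-1}(E(X))\ne0$.
\end{thm}
\begin{proof}
Combine Propositions~\ref{prop: duality} and~\ref{prop: columns}, and note that $N^2-3-(N-2+Nd)=Nc-1$.
\end{proof}

\section{On two qutrits and three qubits}\label{sec: spheres}
In this section we give a condition under which the columns $p\ge N-1$ contribute nothing. A contribution of these columns to $H^j(\Delta_\bullet)$ has weights at most $j-N+1$. We will use a second resolution to show that such weights do not occur.

\begin{define}
We say that $X$ has \emph{thin sections} if the following holds for every subspace $W\subset V$ with $\dim W\le c$. The cohomology of $X\cap\PP(W)$ lies in even degrees, and its total dimension is at most $\dim W$.
\end{define}

Call a variety $M$ with an action of $\Sigma_k$ \emph{sign-acyclic} if $H_c^*(M)^{\alt}=0$. If two of $M$, an invariant closed subvariety, and its complement are sign-acyclic, then so is the third. Moreover, $M$ is sign-acyclic if it has an invariant morphism with sign-acyclic fibres. This follows from the Leray spectral sequence with compact supports.

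For a subspace $W\subset V$, let $X^k_W\subset X^k$ be the variety of tuples whose span is exactly $W$.

\begin{lem}\label{lem: dependent}
Suppose $X$ has thin sections. If $\dim W\le c$ and $k>\dim W$, then $X^k_W$ is sign-acyclic.
\end{lem}
\begin{proof}
We use induction on $\dim W$, the case $W=0$ being empty. The variety $(X\cap\PP(W))^k$ is sign-acyclic, since $\Lambda^kH^*(X\cap\PP(W))=0$. Stratify the complement of $X^k_W$ in it by the dimension of the span. Each stratum maps invariantly to a Grassmannian, with fibres $X^k_{W'}$ for $W'\subsetneq W$. So each stratum is sign-acyclic by induction.
\end{proof}

For $k,s\ge1$ consider the incidence variety
\[
I_{k,s}=\{(x_1,\ldots,x_k,\phi_1,\ldots,\phi_s)\in X^k\times\PP(V^*)^s\mid\phi_b(x_a)=0\text{ for all }a,b\}.
\]
We write $H^*(I_{k,s})^{\alt}$ for the part on which both $\Sigma_k$ and $\Sigma_s$ act by the sign character.

\begin{lem}\label{lem: pure}
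Suppose $X$ has thin sections, and let $s>d$. If $k+s>N$ then $H^*(I_{k,s})^{\alt}=0$. If $k+s\le N$ then $H^q(I_{k,s})^{\alt}$ is pure of weight $q$.
\end{lem}
\begin{proof}
Note that $N-s\le c$. Stratify $I_{k,s}$ by the dimension $r$ of the span $W$ of $x_1,\ldots,x_k$.

Suppose $r>N-s$. The fibres of the stratum over $X^k$ are $\PP((V/W)^*)^s$. Their alternating cohomology is $\Lambda^s$ of a space of dimension $N-r<s$. So the stratum is sign-acyclic for $\Sigma_s$.

Suppose $r\le N-s$ and $r<k$. The map that records $(W,\phi_1,\ldots,\phi_s)$ has non-empty fibres $X_W^k$. So the stratum is sign-acyclic for $\Sigma_k$, by Lemma~\ref{lem: dependent}.

If $k+s>N$, these two cases cover all the strata. If $k+s\le N$, only the open stratum $r=k$ remains. It is the $s$-fold fibre power of a projective bundle over the variety $U\subset X^k$ of linearly independent tuples. Let $y_b$ be the hyperplane class of the $b$-th factor $\PP(V^*)$. By the projective bundle formula, the compactly supported cohomology of the stratum is
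\[
H_c^*(U)\otimes\operatorname{span}\{y_1^{a_1}\cdots y_s^{a_s}\mid 0\le a_b<N-k\}.
\]
This description respects the Hodge structures and the action of $\Sigma_k\times\Sigma_s$. Since $k\le c$, Lemma~\ref{lem: dependent} shows that $X^k\smallsetminus U$ is sign-acyclic. Therefore $H_c^*(U)^{\alt}\cong H^*(X^k)^{\alt}$, which is pure.
\end{proof}

\begin{prop}\label{prop: criterion}
If $X$ has a fixed basis and thin sections, then $E(X)$ has the rational homology of $S^{Nc-1}$.
\end{prop}
\begin{proof}
Let $\Theta_s\subset\PP(V^*)^s$ be the projective variety of $s$-tuples of hyperplanes that have a common point on $X$. For fixed $k$, the $I_{k,s}$ are the fibre powers of the surjection $I_{k,1}\to\Delta_k$. For fixed $s$, they are the fibre powers of the surjection $I_{1,s}\to\Theta_s$. By (D1) and the Eilenberg--Zilber theorem, the projections $\Delta_k\leftarrow I_{k,k}\to\Theta_k$ induce an isomorphism of mixed Hodge structures
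\[
H^j(\Delta_\bullet)\cong H^j(\Theta_\bullet).
\]
By (D2) and Lemma~\ref{lem: alt}, the right side is an iterated extension of subquotients of the groups $H^{j-s+1}(\Theta_s)^{\alt}$. We claim that these groups have weights at least $j-N+2$.

If $s\le d$, any $s$ hyperplanes meet on $X$. Then $\Theta_s=\PP(V^*)^s$, and the weight is $j-s+1\ge j-N+2$.

If $s>d$, apply (D1), (D2) and Lemma~\ref{lem: alt} to $I_{1,s}\to\Theta_s$, equivariantly for $\Sigma_s$. This shows that $H^{j-s+1}(\Theta_s)^{\alt}$ is an iterated extension of subquotients of the groups $H^{j-k-s+2}(I_{k,s})^{\alt}$. By Lemma~\ref{lem: pure}, the non-zero ones have weight $j-k-s+2\ge j-N+2$. The claim follows.

In the spectral sequence for $\Delta_\bullet$, a term $E_\infty^{p,j-p}$ with $p\ge N-1$ has weights at most $j-N+1$. By the claim it vanishes. Propositions~\ref{prop: duality} and~\ref{prop: columns} finish the proof.
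\end{proof}

To check the hypothesis we use two theorems of Eisenbud, Green, Hulek and Popescu. A closed subscheme $F$ of a projective space is \emph{small} if $\operatorname{length}(F\cap L)\le\dim L+1$ whenever $L$ is a linear subspace and $F\cap L$ is finite.
\begin{enumerate}
\item[(E1)] If $X$ satisfies the Green--Lazarsfeld property $N_p$, then the same inequality holds for every finite intersection $X\cap L$ with $\dim L\le p$~\cite[Theorem 1.1]{EGHP1}.
\item[(E2)] The irreducible components of a reduced small scheme are varieties of minimal degree in their spans. They can be ordered as $F_1,F_2,\ldots$ so that, for all $i$,
\[
(F_1\cup\cdots\cup F_i)\cap F_{i+1}=\operatorname{span}(F_1\cup\cdots\cup F_i)\cap\operatorname{span}(F_{i+1}).
\]
This is the classification theorem of~\cite{EGHP2}.
\end{enumerate}

\begin{lem}\label{lem: thin}
The Segre varieties $\PP^2\times\PP^2$ and $\PP^1\times\PP^1\times\PP^1$ have thin sections.
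\end{lem}
\begin{proof}
Both have $c=4$, and both satisfy $N_3$, by~\cite{Las} and~\cite{Rub} respectively. Let $\dim W\le4$, and let $F$ be $X\cap\PP(W)$ with its reduced structure. For a linear space $L\subset\PP(W)$, the scheme $F\cap L$ is a subscheme of $X\cap L$ with the same support. So $F$ is small by (E1), and (E2) applies.

A variety of minimal degree whose span has dimension at most three is a linear space, a smooth conic, a twisted cubic, a smooth quadric surface or a quadric cone. Each has only even rational cohomology. The last four have total Betti numbers $2,2,4,3$, and they span vector spaces of dimensions $3,4,4,4$. For a linear space the two numbers are equal.

Now add the components one at a time. Each new one meets the union of the previous ones in a linear space $\PP(W_0)$, possibly empty, where $W_0$ is the intersection of the two spans. The cohomology of $\PP(W_0)$ is generated by the hyperplane class, so the Mayer--Vietoris sequence breaks into short exact sequences. Thus the cohomology stays even, and the new total Betti number is the sum of the two old ones minus $\dim W_0$. The dimension of the span obeys the same formula. By induction, $\dim H^*(F)\le\dim W$.
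\end{proof}

\begin{thm}\label{thm: spheres}
The spaces $E_{3,3}$ and $E_{2,2,2}$ have the rational homology of $S^{35}$ and $S^{31}$ respectively. There is a rational homotopy equivalence $S^{35}\to E_{3,3}$.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem: thin} and Proposition~\ref{prop: criterion}, with $(N,c)=(9,4)$ and $(N,c)=(8,4)$. The space $E_{3,3}$ is simply connected by~\cite{INW}, so the last statement follows from the rational Hurewicz and Whitehead theorems.
\end{proof}

\begin{rem}\label{rem: elliptic}
The criterion does not apply to $E_{m,n}$ when $m\ge3$ and $n\ge4$. In those cases $c\ge6$, and the Segre variety has $\PP^2\times\PP^2\subset\PP^8$ as a linear section. A general $\PP^5\subset\PP^8$ cuts it in an elliptic curve, which has odd cohomology. Theorem~\ref{thm: class} still holds, but the columns $p\ge N-1$ remain to be computed.
\end{rem}

\end{document}
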